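\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Leb}{\mathcal{L}^{2n+1}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}

\begin{document}

\title[Monge's problem in the Heisenberg group]{A short solution to Monge's transport problem in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Monge transport problem, Heisenberg group, Carnot-Carath\'eodory distance, Measure Contraction Property}

\subjclass[2020]{49Q22 (53C17)}

\begin{abstract}
We give a short proof of the theorem of De Pascale and Rigot that Monge's problem for the Carnot-Carath\'eodory distance of the Heisenberg group has a solution when the initial measure is absolutely continuous. A Kantorovich potential defines a partial order on the group. The points where a suitable optimal plan splits mass lie in countably many antichains for this order, and a comparison of volumes shows that these antichains are negligible.
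\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\mu$ and $\nu$ be Borel probability measures on a metric space $(X,d)$. A transport map from $\mu$ to $\nu$ is a $\mu$-measurable map $T:X\to X$ whose image measure $T_\sharp\mu$ equals $\nu$. Monge's problem asks for a transport map with the least possible mean displacement
\begin{equation*}
\int_X d(x,T(x))\,d\mu(x).
\end{equation*}
This note concerns the case where $X$ is the Heisenberg group $\hn$, with Carnot-Carath\'eodory distance $d$ and Haar measure $\Leb$. Its purpose is to give a short proof of the following result.

\begin{thm}[De Pascale and Rigot \cite{dpr}] \label{mainthm}
Suppose that the Borel probability measures $\mu$, $\nu$ on $\hn$ have compact support and that $\mu\ll\Leb$. Then some Borel map $T:\hn\to\hn$ satisfies $T_\sharp\mu=\nu$ and
\begin{equation*}
\int_{\hn} d(x,T(x))\,d\mu(x) = \inf_{S_\sharp\mu=\nu} \int_{\hn} d(x,S(x))\,d\mu(x).
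\end{equation*}
\end{thm}

In $\R^n$, Sudakov \cite{sudakov} proposed to solve Monge's problem by reducing its dimension, but his argument had a gap. Complete proofs for the Euclidean norm, under progressively weaker assumptions on the measures, were given in \cite{eg}, \cite{cfm}, \cite{tw}, \cite{ambrosio} and \cite{ap}. Arbitrary norms were treated in \cite{cdp} and \cite{caravenna}.

We know of two earlier proofs in $\hn$. The one in \cite{dpr} follows the method of \cite{cdp}. It selects an optimal plan as a limit of minimizers of penalized problems with finitely atomic targets. It then solves those problems, carries $L^\infty$ bounds on their interpolations to the limit, and concludes with density estimates at Lebesgue points. Pansu's theorem and the differentiability of the distance are used along the way. The proof of Bianchini and Cavalletti \cite{bc}, see also \cite[Theorem~6.4]{cavalletti}, covers non-branching spaces with the Measure Contraction Property. It builds a measurable quotient map for the partition into transport rays, disintegrates the measures, proves regularity of the conditional measures, and glues one-dimensional solutions together.

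The proof given here involves no approximating transport problems, density points, differentiation of potentials, measurable selections or disintegration. A Kantorovich potential $u$ defines a partial order,
\begin{equation*}
x\preceq y \quad\Longleftrightarrow\quad u(x)-u(y)=d(x,y),
\end{equation*}
and everything rests on one fact: \emph{a Borel antichain made of non-maximal points is negligible} (Lemma~\ref{antichain}). The reason is that a compact set of positive measure, pushed slightly forward in the order, keeps most of its volume and therefore meets its initial position. We then take any optimal plan that minimizes the integral of $d^2$ among optimal plans. The initial points of the transport rays form an antichain. Among the remaining points, those that send mass to both sides of a given level $\{u=q\}$ form an antichain too. Once these sets are removed for all rational $q$, the plan lies on a graph.

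The ingredients have the following origins. The secondary variational problem comes from \cite{ap} and \cite{akp}, and the monotonicity it yields (Lemma~\ref{monotone}) is a variant of \cite[Lemma~4.3]{dpr}. The reduction to a negligibility statement for sets that meet each ray in few points appears in \cite{bb} and \cite[Section~3.1]{sant}, where that statement is derived from Lipschitz regularity of the rays. Lemma~\ref{antichain} plays the role of the two facts, proved in \cite{bc}, that initial points are negligible and that conditional measures have no atoms. Its proof uses the approximation of the target by finite sets, as in \cite{caravenna} and \cite{bc}. It is closest to the argument given for strictly convex functions of the distance by Cavalletti and Huesmann \cite[Sections~4 and~5]{ch}, who combine this approximation with an overlap of volumes; see also Gigli \cite{gigli}. Our contribution is to observe that such an argument proves the statement on antichains directly, and that this statement is all that the distance cost requires.

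Sections~\ref{opttrans} and~\ref{prelimhn} state the standard facts that we use about optimal transportation and about $\hn$. The proof itself occupies Sections~\ref{order}, \ref{main} and~\ref{conclusion}, which deal in turn with the order, its antichains and the optimal map. Section~\ref{extensions} records what the same proof gives in other spaces.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on transport plans} \label{opttrans}

Let $\mu$, $\nu$ be Borel probability measures on a complete separable metric space $(X,d)$, and let $\pi_1,\pi_2:X\times X\to X$ be the projections. A transport plan is a Borel probability measure $\g$ on $X\times X$ with $(\pi_1)_\sharp\g=\mu$ and $(\pi_2)_\sharp\g=\nu$. We write $\Pi(\mu,\nu)$ for the set of plans and $\Pi_1(\mu,\nu)$ for the set of those that minimize $\int d\,d\g$. We use two textbook results.

\begin{thm}[{see \cite{ap} or \cite[Section~6.1, Theorem~6.1.4]{ags}}] \label{ccycl}
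Let $c:X\times X\to[0,+\infty]$ be lower semicontinuous. Then $\g\mapsto\int c\,d\g$ attains its minimum on $\Pi(\mu,\nu)$. If the minimum is finite, each minimizer is concentrated on a Borel set $\G$ such that
\begin{equation} \label{e:twopoint}
c(x,y)+c(x',y')\leq c(x,y')+c(x',y) \qquad\text{for all } (x,y),\,(x',y')\in\G.
\end{equation}
\end{thm}

\begin{thm}[{see \cite[Theorem~5.10 and Particular Case~5.16]{villani}}] \label{potential}
If $\mu$ and $\nu$ have finite first moments, there is a $1$-Lipschitz function $u:X\to\R$, called a Kantorovich potential, such that a plan $\g$ belongs to $\Pi_1(\mu,\nu)$ exactly when $u(x)-u(y)=d(x,y)$ for $\g$-a.e. $(x,y)$.
\end{thm}

To solve Monge's problem it suffices to find $\g\in\Pi_1(\mu,\nu)$ concentrated on a Borel set $G$ containing at most one pair $(x,y)$ for each $x$. Indeed, by inner regularity we may take $G$ to be $\s$-compact. The map $T:\pi_1(G)\to X$ with graph $G$ is then Borel, because $T^{-1}(C)=\pi_1(G\cap(X\times C))$ is $\s$-compact for closed $C$. Extend $T$ by a constant. Then $\g=(\Id,T)_\sharp\mu$, so $T_\sharp\mu=\nu$. Every transport map $S$ has the same cost as the plan $(\Id,S)_\sharp\mu$, so $T$ is optimal.

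%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on the geometry of $\hn$} \label{prelimhn}

\subsection{The group and its distance}
The Heisenberg group $\hn$ is $\Cn\times\R$ with the product
\begin{equation*}
[\zeta,\tau]\cdot[\zeta',\tau'] = \Big[\zeta+\zeta',\ \tau+\tau'+2\sum_{j=1}^n\im\big(\zeta_j\overline{\zeta'_j}\big)\Big].
\end{equation*}
Write $\zeta_j=\xi_j+i\eta_j$. The Carnot-Carath\'eodory distance $d(x,y)$ is the infimum of the lengths of the curves from $x$ to $y$ that are tangent to the span of the vector fields $\partial_{\xi_j}+2\eta_j\partial_\tau$ and $\partial_{\eta_j}-2\xi_j\partial_\tau$, these fields being declared orthonormal. Left translations preserve $d$ and the Lebesgue measure, which we abbreviate as $|E|:=\Leb(E)$. The distance $d$ induces the Euclidean topology and its closed balls are compact. Any two points are joined by a \emph{minimal curve}, that is, a shortest curve parameterized with constant speed.

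\subsection{Minimal curves}
Define real analytic maps $a,b:\R\to\R$ and $\Phi:\Cn\times\R\to\hn$ by
\begin{equation*}
a(\theta)=\frac{\sin\theta}{\theta},\qquad b(\theta)=\frac{\theta-\sin\theta\cos\theta}{\theta^2},\qquad
\Phi(\chi,\theta)=\big[e^{-i\theta}a(\theta)\chi,\ b(\theta)|\chi|^2\big].
\end{equation*}

\begin{thm}[see \cite{gaveau}, \cite{ar}, \cite{juillet}] \label{geod}
The non-constant minimal curves $[0,1]\to\hn$ issued from $0$ are the curves $s\mapsto\Phi(s\chi,s\theta)$ with $\chi\neq0$ and $|\theta|\leq\pi$. Moreover $\Phi$ maps $U:=(\Cn\setminus\{0\})\times(-\pi,\pi)$ diffeomorphically onto $\hn\setminus(\{0\}\times\R)$.
\end{thm}

In particular minimal curves are real analytic. Hence $\hn$ is \emph{non-branching}: two minimal curves that agree on an interval of positive length agree wherever both are defined.

\subsection{Measure Contraction Property}
For $t\in(0,1)$, $x,y\in\hn$ and $E\subset\hn$, set
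\begin{equation*}
Z_t(x,y):=\{z;\ d(x,z)=t\,d(x,y),\ d(z,y)=(1-t)\,d(x,y)\}
\end{equation*}
and $Z_t(E,y):=\bigcup_{x\in E}Z_t(x,y)$. If $E$ is compact or $\s$-compact, so is $Z_t(E,y)$.

\begin{prop}[Juillet \cite{juillet}] \label{mcp}
If $E\subset\hn$ is $\s$-compact, $y\in\hn$ and $t\in(0,1)$, then $|Z_t(E,y)|\geq(1-t)^{2n+3}|E|$.
\end{prop}

Both earlier proofs of Theorem~\ref{mainthm} rely on this inequality. We include its verification for completeness.

\begin{proof}
By left invariance we may take $y=0$. The map $(\chi,\theta)\mapsto(e^{-i\theta}\chi,\theta)$ has Jacobian $1$ and preserves $|\chi|$ and $\theta$. So $\Phi$ has the same Jacobian as $(\chi,\theta)\mapsto[a\chi,b|\chi|^2]$, namely $J=|\chi|^2a^{2n-1}(ab'-2a'b)$. From $a'=(\cos\theta-a)/\theta$ and $b'=2a^2-2b/\theta$ we get
\begin{equation*}
ab'-2a'b=2\,\frac{\sin\theta-\theta\cos\theta}{\theta^3}=2\int_0^1r^2a(r\theta)\,dr.
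\end{equation*}
Put $s=1-t$. The even function $a$ is positive and decreasing on $[0,\pi)$, so $J(s\chi,s\theta)\geq s^2J(\chi,\theta)>0$ on $U$. Let $W=U\cap\Phi^{-1}(E)$. By Theorem~\ref{geod}, $Z_t(E,0)$ contains $\Phi(sW)$, and
\begin{equation*}
|\Phi(sW)|=\int_{sW}J\geq s^{2n+3}\int_WJ=s^{2n+3}|E|. \qedhere
\end{equation*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of the order defined by a potential} \label{order}

Fix compactly supported probability measures $\mu$, $\nu$ on $\hn$ and a potential $u$ as in Theorem~\ref{potential}. Write $x\preceq y$ if $u(x)-u(y)=d(x,y)$, and $x\prec y$ if in addition $x\neq y$. Thus $x\prec y$ implies $u(x)>u(y)$. Since $u$ is $1$-Lipschitz,
\begin{equation} \label{e:between}
x\preceq z\ \text{ and }\ z\preceq y \quad\Longleftrightarrow\quad x\preceq y\ \text{ and }\ d(x,y)=d(x,z)+d(z,y),
\end{equation}
each side being equivalent to $u(x)-u(y)=d(x,z)+d(z,y)$. In particular $\preceq$ is a partial order. We consider the set of non-maximal points and the set of initial points,
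\begin{equation*}
D:=\{x;\ x\prec y\text{ for some }y\},\qquad I:=D\setminus\{x;\ w\prec x\text{ for some }w\}.
\end{equation*}
Both are Borel, because $\{(x,y);\ x\prec y\}$ is $\s$-compact and hence so are its projections.

The first lemma says that the successors of a non-initial point form a chain.

\begin{lem} \label{chain}
Let $x\notin I$. If $x\preceq y$, $x\preceq y'$ and $u(y)\geq u(y')$, then $y\preceq y'$.
\end{lem}

\begin{proof}
If $x\notin D$ then $y=y'=x$. Otherwise there is $w\prec x$. Fix a unit-speed minimal curve from $w$ to $x$, and continue it by a unit-speed minimal curve from $x$ to $y$, respectively from $x$ to $y'$. By \eqref{e:between} the two resulting curves are minimal. They agree on $[0,d(w,x)]$, and their lengths satisfy $u(w)-u(y)\leq u(w)-u(y')$. As $\hn$ is non-branching, the first is an initial arc of the second. So $y$ lies on a minimal curve from $w$ to $y'$, and \eqref{e:between} gives $y\preceq y'$.
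\end{proof}

Next consider the lower semicontinuous cost
\begin{equation*}
\beta(x,y):=\begin{cases}(u(x)-u(y))^2&\text{if }x\preceq y,\\ +\infty&\text{otherwise},\end{cases}
\end{equation*}
and let $\Pi_2(\mu,\nu)$ be the set of plans that minimize $\int\beta\,d\g$. By Theorem~\ref{potential} and compactness of the supports, this integral is finite exactly when $\g\in\Pi_1(\mu,\nu)$, and it then equals $\int d^2\,d\g$. Theorem~\ref{ccycl}, applied to $d$ and then to $\beta$, shows that
\begin{equation} \label{e:nonempty}
\emptyset\neq\Pi_2(\mu,\nu)\subset\Pi_1(\mu,\nu).
\end{equation}

\begin{lem} \label{monotone}
Each $\g\in\Pi_2(\mu,\nu)$ is concentrated on a Borel set $\G\subset\{(x,y);\ x\preceq y\}$ with the following property. If $(x,y),\,(x',y')\in\G$, $x\notin I$ and $x\prec x'$, then $u(y)\geq u(y')$.
\end{lem}

\begin{proof}
Take the set given by Theorem~\ref{ccycl} for $c=\beta$, and let $\G$ be its intersection with $\{(x,y);\ x\preceq y\}$. Suppose that two pairs as in the statement satisfy $u(y)<u(y')$. Then $u(x')\geq u(y')>u(y)$. Lemma~\ref{chain}, applied to the successors $x'$ and $y$ of $x$, gives $x'\preceq y$. Also $x\preceq y'$ by transitivity. So the four values of $\beta$ in \eqref{e:twopoint} are finite, and expanding the squares gives
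\begin{equation*}
\big(u(x)-u(x')\big)\big(u(y)-u(y')\big)\geq0.
\end{equation*}
This is impossible, since the first factor is positive and the second is negative.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Negligibility of antichains} \label{main}

A set $A\subset\hn$ is an \emph{antichain} if it contains no two points $x$, $z$ with $x\prec z$.

\begin{lem} \label{antichain}
If $A\subset D$ is a Borel antichain, then $|A|=0$.
\end{lem}

\begin{proof}
Suppose that $|A|>0$. For a closed ball $F$, let $D_F$ be the set of points $x\notin F$ such that $x\preceq y$ for some $y\in F$. This is a closed set with $F$ removed, and countably many of the sets $D_F$ cover $D$. Hence there are a closed ball $F$ and a compact set $K\subset A\cap D_F$ with $|K|>0$.

Let $R$ be the diameter of $K\cup F$. As $t\downarrow0$, the compact sets $K_t:=\{z;\ d(z,K)\leq tR\}$ decrease to $K$. We can therefore fix $t\in(0,1)$ such that
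\begin{equation} \label{e:room}
|K_t\setminus K|<(1-t)^{2n+3}|K|.
\end{equation}

Let $(y_i)_{i\geq1}$ be a dense sequence in $F$ and set $f_i:=u(y_i)+d(\cdot,y_i)$. Given $k\geq1$, partition $\hn$ into the $\s$-compact cells
\begin{equation*}
V_i:=\{f_i<f_j\text{ for }j<i,\ \ f_i\leq f_j\text{ for }i<j\leq k\},\qquad i=1,\dots,k.
\end{equation*}
If $x\in V_i$ and $z\in Z_t(x,y_i)$, then $f_i(z)=f_i(x)-d(x,z)$, whereas $f_j(z)\geq f_j(x)-d(x,z)$ for every $j$. Hence $z\in V_i$. The sets $Z_t(K\cap V_i,y_i)$ are therefore pairwise disjoint. They lie in $K_t$, and by Proposition~\ref{mcp} their measures add up to at least $(1-t)^{2n+3}|K|$. By \eqref{e:room}, one of them meets $K$. This provides $x_k,z_k\in K$ and $p_k\in\{y_1,\dots,y_k\}$ such that
\begin{equation*}
z_k\in Z_t(x_k,p_k),\qquad u(p_k)+d(x_k,p_k)\leq u(y_j)+d(x_k,y_j)\quad\text{for all }j\leq k.
\end{equation*}

Let $(x,z,p)\in K\times K\times F$ be a limit point of $(x_k,z_k,p_k)$. Since $t$ does not depend on $k$ and $(y_j)$ is dense in $F$,
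\begin{equation*}
z\in Z_t(x,p),\qquad u(p)+d(x,p)\leq u(y)+d(x,y)\quad\text{for all }y\in F.
\end{equation*}
As $x\in D_F$, the right-hand side equals $u(x)$ for some $y\in F$. Since $u$ is $1$-Lipschitz, it follows that $x\preceq p$, and then $x\preceq z$ by \eqref{e:between}. Finally $d(x,z)=t\,d(x,p)>0$, because $x\notin F$. Thus $x\prec z$ with $x,z\in A$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of an optimal map} \label{conclusion}

In view of \eqref{e:nonempty} and the last paragraph of Section~\ref{opttrans}, the next result implies Theorem~\ref{mainthm}.

\begin{thm} \label{mainthmbis}
If $\mu\ll\Leb$, then every $\g\in\Pi_2(\mu,\nu)$ is concentrated on a Borel set containing at most one pair $(x,y)$ for each $x$.
\end{thm}

\begin{proof}
By its definition $I$ is an antichain contained in $D$, so $\mu(I)=0$ by Lemma~\ref{antichain}. By inner regularity we may thus assume that the set $\G$ of Lemma~\ref{monotone} is $\s$-compact and that $\pi_1(\G)\cap I=\emptyset$. For $q\in\Q$ consider the Borel set
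\begin{equation*}
A_q:=\pi_1\big(\{(x,y)\in\G;\ u(y)<q\}\big)\cap\pi_1\big(\{(x,y)\in\G;\ u(y)>q\}\big).
\end{equation*}
For $x\in A_q$ there are two distinct points $y$ with $x\preceq y$, so $A_q\subset D$. If $x,x'\in A_q$, we can choose $(x,y),\,(x',y')\in\G$ with $u(y)<q<u(y')$, and Lemma~\ref{monotone} then excludes $x\prec x'$. Hence $A_q$ is an antichain, and $\mu(A_q)=0$ by Lemma~\ref{antichain}.

Therefore $\g$ is concentrated on $G:=\{(x,y)\in\G;\ x\notin\bigcup_{q\in\Q}A_q\}$. If $(x,y)$ and $(x,y')$ belong to $G$, no rational number lies strictly between $u(y)$ and $u(y')$, so $u(y)=u(y')$. Lemma~\ref{chain} gives $y\preceq y'$, that is, $d(y,y')=u(y)-u(y')=0$.
\end{proof}

Theorem~\ref{mainthmbis} applies to every element of $\Pi_2(\mu,\nu)$, and not only to those selected by an approximation. It follows that $\Pi_2(\mu,\nu)$ has a single element. Indeed this set is convex, and the average of two plans induced by maps lies on a graph only if the maps agree $\mu$-a.e.

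%%%%%%%%%%%%%%%%%%%%%%%
\section{Extension to other measures and spaces} \label{extensions}

Compactness of the supports served only to apply Theorem~\ref{potential} and to make $\beta$ integrable for optimal plans. If $\mu$ and $\nu$ merely have finite first moments, replace $(u(x)-u(y))^2$ by the bounded function $(\arctan u(x)-\arctan u(y))^2$ in the definition of $\beta$. Since $\arctan$ is strictly increasing, the sign argument in Lemma~\ref{monotone} is unaffected, and Theorem~\ref{mainthm} follows as before.

The structure of $\hn$ entered only through Section~\ref{prelimhn}. Let $(X,d)$ be a non-branching geodesic space with compact closed balls, and let $m$ be a Borel measure on $X$ that is finite on compact sets. Assume that for each compact $C\subset X$ there is $\kappa>0$ such that, for a sequence of values of $t$ tending to $0$,
\begin{equation*}
m(Z_t(E,y))\geq\kappa\,m(E)\qquad\text{for all $\s$-compact }E\subset C\text{ and all }y\in C.
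\end{equation*}
In the proof of Lemma~\ref{antichain}, take $C=K\cup F$ and choose $t$ in this sequence with $m(K_t\setminus K)<\kappa\,m(K)$. No other change is needed. So Monge's problem in $X$ has a solution whenever $\mu\ll m$ and $\mu$, $\nu$ have finite first moments. For spaces with the Measure Contraction Property, existence is due to Bianchini and Cavalletti \cite{bc}.

%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{ambrosio} L.~Ambrosio, \textit{Lecture notes on optimal transport problems.} Lecture Notes in Math. 1812, Springer, Berlin, 2003, 1--52.

\bibitem{ags} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \textit{Gradient flows in metric spaces and in the space of probability measures.} Birkh\"auser, Basel, 2005.

\bibitem{akp} L.~Ambrosio, B.~Kirchheim, A.~Pratelli, \textit{Existence of optimal transport maps for crystalline norms.} Duke Math. J. 125 (2004), 207--241.

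\bibitem{ap} L.~Ambrosio, A.~Pratelli, \textit{Existence and stability results in the $L^1$ theory of optimal transportation.} Lecture Notes in Math. 1813, Springer, Berlin, 2003, 123--160.

\bibitem{ar} L.~Ambrosio, S.~Rigot, \textit{Optimal mass transportation in the Heisenberg group.} J. Funct. Anal. 208 (2004), 261--301.

\bibitem{bb} P.~Bernard, B.~Buffoni, \textit{The Monge problem for supercritical Ma\~n\'e potentials on compact manifolds.} Adv. Math. 207 (2006), 691--706.

\bibitem{bc} S.~Bianchini, F.~Cavalletti, \textit{The Monge problem for distance cost in geodesic spaces.} Comm. Math. Phys. 318 (2013), 615--673.

\bibitem{cfm} L.~Caffarelli, M.~Feldman, R.~J.~McCann, \textit{Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs.} J. Amer. Math. Soc. 15 (2002), 1--26.

\bibitem{caravenna} L.~Caravenna, \textit{A proof of Monge problem in $\R^n$ by stability.} Rend. Istit. Mat. Univ. Trieste 43 (2011), 31--51.

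\bibitem{cavalletti} F.~Cavalletti, \textit{An overview of $L^1$ optimal transportation on metric measure spaces.} arXiv:1809.04859.

\bibitem{ch} F.~Cavalletti, M.~Huesmann, \textit{Existence and uniqueness of optimal transport maps.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 1367--1377; arXiv:1301.1782.

\bibitem{cdp} T.~Champion, L.~De Pascale, \textit{The Monge problem in $\R^d$.} Duke Math. J. 157 (2011), 551--572.

\bibitem{dpr} L.~De Pascale, S.~Rigot, \textit{Monge's transport problem in the Heisenberg group.} Adv. Calc. Var. 4 (2011), 195--227; arXiv:1001.4012.

\bibitem{eg} L.~C.~Evans, W.~Gangbo, \textit{Differential equations methods for the Monge-Kantorovich mass transfer problem.} Mem. Amer. Math. Soc. 137 (1999), no. 653.

\bibitem{gaveau} B.~Gaveau, \textit{Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents.} Acta Math. 139 (1977), 95--153.

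\bibitem{gigli} N.~Gigli, \textit{Optimal maps in non branching spaces with Ricci curvature bounded from below.} Geom. Funct. Anal. 22 (2012), 990--999.

\bibitem{juillet} N.~Juillet, \textit{Geometric inequalities and generalized Ricci bounds in the Heisenberg group.} Int. Math. Res. Not. 2009, no. 13, 2347--2373.

\bibitem{sant} F.~Santambrogio, \textit{Optimal transport for applied mathematicians.} Progr. Nonlinear Differential Equations Appl. 87, Birkh\"auser, Cham, 2015.

\bibitem{sudakov} V.~N.~Sudakov, \textit{Geometric problems in the theory of infinite-dimensional probability distributions.} Proc. Steklov Inst. Math. 1979, no. 2, 1--178.

\bibitem{tw} N.~S.~Trudinger, X.-J.~Wang, \textit{On the Monge mass transfer problem.} Calc. Var. Partial Differential Equations 13 (2001), 19--31.

\bibitem{villani} C.~Villani, \textit{Optimal transport. Old and new.} Grundlehren Math. Wiss. 338, Springer, Berlin, 2009.

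\end{thebibliography}

\end{document}
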